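# Covering distributions from one exact formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos and Teixeira showed that the time needed to cover $\mathbb Z/n\mathbb Z$ by random arcs has four phases, depending on the tail of the arc length. For the tail $1/r$ they identified the limit through the Mandelbrot–Shepp covering of the circle. We give a short proof of all these results from an elementary exact formula for the covering probability. The same proof removes the subsequences from their statements and identifies the limit in the compact support phase. In particular, the Mandelbrot–Shepp model of intensity $\alpha$ covers the circle with probability $\min\{\alpha,1\}$.

*Keywords:* Covering processes; Coupon collector; Renewal sequences.

## 1 Introduction and motivation

How long do randomly placed arcs take to cover a circle? When the circle is discrete and each arc is a single point, this is the coupon collector problem [6]. On the continuous circle the question goes back to Stevens [14] and Dvoretzky [5]. Campos and Teixeira [2] studied the discrete circle with arcs of random length, and found that the answer changes three times as the tail of the length becomes heavier. The purpose of this paper is to give a simpler proof of their classification.

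Let $R$ be a random variable in $\mathbb N$, and put $f(r)=\mathbb P(R\ge r)$. Take independent copies $(R_k)_k$ of $R$ and, independently of them, independent uniform points $(U_k)_k$ of $\mathbb T_n=\mathbb Z/n\mathbb Z$. The $k$-th **arc** is $\{U_k,\dots,U_k+R_k-1\}\subset\mathbb T_n$. Arcs arrive at the jumps of an independent Poisson process $N$ of rate one, and $X_t$ is the union of the first $N(t)$ of them. The **cover time** is
$$T_n=\inf\{t:X_t=\mathbb T_n\},$$
and $\tau_n=N(T_n)$ is the number of arcs used.

The theorems below carry the same letters as in [2], and each implies its namesake there.

**Theorem A (Gumbel Phase).** *If $\mathbb E(R\ln R)<\infty$ and $\mu=\mathbb E(R)$, then for every $x\in\mathbb R$,*
$$\mathbb P\Big(\frac{\mu}{n}T_n-\ln n\le x\Big)\longrightarrow\exp\{-e^{-x}\}.$$

In [2] the hypothesis is $\mathbb E(R^{1+\varepsilon})<\infty$, and the proof couples a sparse set of late points with a coupon collector. For the continuous circle, see Janson [9].

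**Theorem B (Compact Support Phase).** *Let $b>-1$, and suppose that $f(r)=(\ln r)^b/r$ for all large integers $r$. Then*
$$f(n)T_n\overset{D}{\Longrightarrow}\min\{Y,1+b\},$$
*where $Y$ is uniform on $[0,1]$.*

The result in [2] is that the sequence is tight and that its subsequential limits are non-degenerate and compactly supported. That conclusion is also stated there for a wider class of tails, which we treat in Section 4.

The case $b=0$ has a continuous counterpart, which comes from the work of Mandelbrot [10] and Shepp [12]. Take a Poisson process on $[0,1)\times(0,\infty)$ with intensity $\alpha\,dx\,dy/y^2$. Let $\mathcal C_\alpha\subset\mathbb S^1$ be the union, over its points $(x,y)$, of the open intervals $(x,x+y)$ taken modulo one.

**Theorem B\*.** *If $f(r)=1/r$ for $r\in\mathbb N$, then $T_n/n\overset{D}{\Longrightarrow}Y$, where $Y$ is uniform on $[0,1]$. Moreover, for $\alpha\in(0,1)$,*
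$$\mathbb P(\mathcal C_\alpha=\mathbb S^1)=\mathbb P(Y\le\alpha)=\alpha$$
*and*
$$\frac{\ln|\mathbb T_n\setminus X_{\alpha n}|}{\ln n}\,\mathbf 1\{X_{\alpha n}\ne\mathbb T_n\}\overset{D}{\Longrightarrow}(1-\alpha)\,\mathbf 1\{\mathcal C_\alpha\ne\mathbb S^1\}.$$

This theorem has the longest proof in [2]. It uses Shepp's covering criterion [11], a multiscale branching construction next to an uncovered point, and a stability argument for the discretization. None of these is needed here. Determining the law of $Y$ is the second open question of [2].

For heavier tails, write $g\in\mathrm{RV}_p$ if $g$ is positive and measurable and $g(xt)/g(x)\to t^p$ as $x\to\infty$, for each $t>0$.

**Theorem C (Pre-Exponential Phase).** *If $f\in\mathrm{RV}_p$ with $p\in(-1,0)$, then $f(n)T_n\overset{D}{\Longrightarrow}Z$, where the law of $Z$ depends only on $p$ and*
$$1-e^{-z}<\mathbb P(Z\le z)<1\qquad\text{for all }z>0.$$
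*This law has unbounded support and is not exponential with any rate.*

**Remark 1.** The inequality is printed in [2] with $\mathbb P(Z\ge z)$ and $z\ge0$, which is impossible for large $z$. The form above is the one addressed by the proof given there.

**Theorem D (Exponential Phase).** *If $f\in\mathrm{RV}_0$, then $f(n)T_n$ converges in distribution to an exponential variable of mean one.*

**Remark 2.** All the limit laws for $T_n$ also hold for $\tau_n$; see Subsection 9.2.

The idea of the proof is to join each site to the *nearest* starting point of an arc that covers it. The resulting intervals are nested or disjoint, so the maximal ones tile a covered torus. Decomposing according to the tile that contains the origin gives
$$\mathbb P(T_n\le t)=\text{a weighted average of the numbers }\ m\big(1-e^{-tf(m)/n}\big),\quad 1\le m\le n.$$
When $f(m)=1/m$ and $t=\alpha n$, these numbers tend to $\alpha$. This is where the uniform law comes from.

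Renewal structure in coverings of the line is classical [10, 7]. The closest work to our method is that of Gallo, Garcia, Vargas Junior and Rodríguez [8] on rumor processes, which builds on [4]. Our identities (2) and (4) for an interval are equivalent to their Lemma 1, and our nesting property is a counterpart of the monotonicity used in its proof. We have not found the formula (3) for the torus in the literature.

On the continuous circle, exact formulas of a different kind are known for a fixed number of arcs [14, 13]. Chang [3] studied the related covering of the discrete circle by random walk loops, using conditioned subordinators. His limit for the probability of having several clusters contains a factor $\sinh((1-\alpha)\sqrt\kappa)/\sinh\sqrt\kappa$, analogous to our $1-\alpha$. The elementary steps that we keep from [2] are credited, and proved, where they occur.

Section 2 proves the formula. Theorems A, B, C and D are proved in Sections 3, 4, 5 and 6. Theorem B\* is proved in Section 7, which can be read directly after Section 2. Section 8 lists open questions. The Appendix recalls two textbook facts on regular variation and treats discrete time.

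**Notations:** We write $\mathbb N=\{1,2,\dots\}$, $\mathbb S^1=\mathbb R/\mathbb Z$ and $F(m)=\sum_{i=1}^m f(i)=\mathbb E(\min\{R,m\})$. In Section 2, intervals are intervals of integers. Unless otherwise stated, limits are taken as $n\to\infty$.

## 2 The covering formula

Only the longest arc starting at each site matters, so we work with the following model. A **profile** is a sequence $1>h_1\ge\dots\ge h_n\ge0$. Let $(\ell_x)_{x\in\mathbb T_n}$ be independent variables in $\{0,\dots,n\}$ with $\mathbb P(\ell_x\ge m)=h_m$, and extend them periodically to $\mathbb Z$.

Say that $x$ **reaches** $y$ if $x\le y<x+\ell_x$, and call $y$ **vacant** if no integer reaches it. Let $V$ be the number of vacant sites of $\mathbb T_n$, and put
$$\Pi_n=\Pi_n(h)=\mathbb P(V=0).$$
By monotone coupling of the lengths, $\Pi_n(h)$ is non-decreasing in $h$. Define
$$u_m=\prod_{i=1}^m(1-h_i),\qquad d_m=u_{m-1}-u_m=h_mu_{m-1},\qquad S_M=\sum_{m=0}^{M-1}u_m\le M.$$
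Thus $u_m$ is the probability that no point of $[y-m+1,y]$ reaches $y$. In particular, $\mathbb E(V)=nu_n$.

To recover $X_t$, let $\ell_x$ be the largest length, capped at $n$, of an arc placed at $x$ by time $t$, with $\ell_x=0$ if there is none. By Poisson splitting, $\mathbb P(T_n\le t)=\Pi_n(h)$, where
$$h_m=1-e^{-\lambda f(m)},\qquad u_m=e^{-\lambda F(m)},\qquad \lambda=t/n.\tag{1}$$

Call an interval **self-covered** if each of its points is reached by a point of the interval. For $0\le k\le n$, let $r_k$ be the probability that a given interval of $k$ points is self-covered. An initial segment of a self-covered interval is self-covered, so $1=r_0\ge r_1\ge\dots\ge r_n$.

**Proposition 1 (Exact formula).** *For every profile,*
$$\sum_{m=0}^k u_m\,r_{k-m}=1\qquad(0\le k\le n),\tag{2}$$
$$\Pi_n=\sum_{m=1}^n m\,d_m\,r_{n-m}.\tag{3}$$

Subtracting two consecutive cases of (2) gives the renewal equation
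$$r_k=\sum_{m=1}^k d_m\,r_{k-m}\qquad(1\le k\le n).\tag{4}$$
Most applications use only the following consequence, in which $(r_k)$ no longer appears.

**Proposition 2 (Averaging).** *For every profile, every $a\in[0,1]$ and every integer $0\le M\le n/2$,*
$$|\Pi_n-a|\le\max_{M<m\le n}|mh_m-a|+\frac{2S_M}{nu_n}.\tag{5}$$

**Remark 3.** Taking $M=0$ shows that the profile $h_m=a/m$, with $a<1$, covers $\mathbb T_n$ with probability exactly $a$ for every $n$.

### 2.1 Proof of Proposition 1

To prove (2), let $m$ be the last point of $[1,k]$ that is not reached from $[1,k]$, with $m=0$ if there is none. A point of $[1,m]$ that does not reach $m$ reaches nothing beyond $m$. Hence the value $m$ occurs exactly when no point of $[1,m]$ reaches $m$ and $[m+1,k]$ is self-covered. These two events are independent, with probabilities $u_m$ and $r_{k-m}$. Summing over $m$ gives (2).

We turn to (3). If $y\in\mathbb Z$ is not vacant, define its **block** by $B(y)=[x,y]$, where $x$ is the largest integer that reaches $y$. A block has at most $n$ points. Since $x$ reaches every point of $[x,y]$,
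$$z\in B(y)\quad\Longrightarrow\quad B(z)\subset B(y).\tag{6}$$
For an interval $[x,y]$ that contains $0$ and has $m\le n$ points, consider the event
$$E(x,y)=\big\{B(y)=[x,y]\big\}\cap\big\{[y+1,x+n-1]\text{ is self-covered}\big\}.$$
The first condition says that $x$ reaches $y$ while $x+1,\dots,y$ do not, so it has probability $d_m$. The second involves only the other $n-m$ sites of the torus. Therefore $\mathbb P(E(x,y))=d_mr_{n-m}$. There are $m$ such intervals of size $m$, so it remains to show that these events partition $\{V=0\}$.

Suppose $V=0$. Let $y$ be the largest integer with $0\in B(y)$, which exists because $0\in B(0)$ and blocks have at most $n$ points. Write $B(y)=[x,y]$. If some $z>y$ had $y\in B(z)$, then (6) would give $0\in B(z)$, contrary to the choice of $y$. So every $z>y$ is reached from $[y+1,z]$, and $E(x,y)$ occurs.

Conversely, suppose $E(x,y)$ occurs. Then no point of $[x,x+n-1]$ is vacant, so $V=0$. For $y<z\le y+n$, the block $B(z)$ lies in $[y+1,x+n-1]$ or, by (6), in $B(y+n)=[x+n,y+n]$. In both cases it misses $0$. For $z>y+n$ the block is too short to contain $0$. Thus $y$ is the largest integer whose block contains $0$, and $x=\min B(y)$. The configuration determines $(x,y)$, so the events are disjoint. ∎

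### 2.2 Proof of Proposition 2

By (2) with $k=n-1$, the weights $w_m=u_{m-1}r_{n-m}$, $1\le m\le n$, add up to one. By (3),
$$\Pi_n-a=\sum_{m=1}^n(mh_m-a)\,w_m.$$
The terms with $m>M$ contribute at most the maximum in (5), in absolute value.

For the other terms, use $r_{n-m}\le r_{n-M}$ and $\sum_{m\le M}md_m=S_M-Mu_M\le S_M$. They show that both $\sum_{m\le M}mh_mw_m$ and $a\sum_{m\le M}w_m$ lie between $0$ and $S_Mr_{n-M}$. Finally, (2) with $k=n-M$ and the monotonicity of $u$ and $r$ give
$$1\ge(n-M+1)\,u_n\,r_{n-M},$$
so $r_{n-M}\le2/(nu_n)$. ∎

## 3 Gumbel Phase

For light tails, the sites are vacant almost independently of each other. The next proposition makes this precise. We first deduce Theorem A from it.

**Proposition 3.** *For every profile, $|\Pi_n-(1-u_n)^n|\le2\Delta$, where $\Delta=\sum_{m=1}^n(u_m-u_n)$.*

### 3.1 Proof of Theorem A

Take $\lambda=(\ln n+x)/\mu$ in (1), so that $u_m=(e^{-x}/n)^{F(m)/\mu}$. As $m\to\infty$,
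$$0\le(\mu-F(m))\ln m\le\mathbb E(R\ln R;\,R>m)\longrightarrow0.$$
Hence $nu_m\to e^{-x}$ uniformly for $\sqrt n\le m\le n$, and these values of $m$ contribute $o(1)$ to $\Delta$.

Fix $K$ with $F(K)\ge2\mu/3$. The terms with $K\le m<\sqrt n$ contribute $O(n^{1/2-2/3})$, and those with $m<K$ contribute at most $Ku_1\to0$. So $\Delta\to0$. Since $(1-u_n)^n\to\exp\{-e^{-x}\}$, Proposition 3 completes the proof. ∎

### 3.2 Proof of Proposition 3

By (3) and (4),
$$0\le\Pi_n-r_n\le\sum_{m=1}^n(m-1)d_m=\Delta.$$
For $0\le k\le n$, put $e_k=\sum_{m=1}^k(u_m-u_n)r_{k-m}\in[0,\Delta]$ and $v_k=r_k+e_k$. Identity (2) reads $v_k=1-u_n\sum_{j<k}r_j$. Thus $v_0=1$ and
$$v_{k+1}=v_k-u_nr_k=(1-u_n)v_k+u_ne_k.$$
By induction, $0\le v_k-(1-u_n)^k\le\Delta$. As $r_n=v_n-e_n$, we get $|r_n-(1-u_n)^n|\le\Delta$. ∎

## 4 Compact Support Phase

We begin with the general statement for this phase. It contains Theorem 1 of [2], where conditions (8) are assumed for every $\beta$.

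**Theorem 1.** *If $f\in\mathrm{RV}_{-1}$, then for every $\alpha>0$,*
$$\liminf_n\mathbb P(f(n)T_n\le\alpha)\ge\min\{\alpha,1\}.\tag{7}$$
*Suppose in addition that there are $\beta\in(0,1)$ and $K<\infty$ such that, for all large $n$,*
$$\max_{n^\beta\le m\le n}mf(m)\le Knf(n)\quad\text{and}\quad F(\lfloor n^\beta\rfloor)\le Knf(n)\ln n.\tag{8}$$
*Then, for all sufficiently small $\alpha>0$,*
$$\limsup_n\mathbb P(f(n)T_n\le\alpha)\le K\alpha.\tag{9}$$
*Consequently $(f(n)T_n)_n$ is tight, and every subsequential limit is non-degenerate and supported in $[0,1]$.*

Throughout this section we use (1) with $\lambda=\alpha/(nf(n))$, so that $\Pi_n=\mathbb P(f(n)T_n\le\alpha)$. Each subsection is one application of (5).

### 4.1 Compact support

Fix $0<a<\min\{\alpha,1\}$ and $0<\varepsilon<1/2$, and let $M=\lfloor\varepsilon n\rfloor$. By Proposition 5(a) in the Appendix, $mh_m\to\alpha$ uniformly for $M\le m\le n$. Since $h$ is non-increasing, for large $n$ it dominates the profile
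$$h'_m=a/\max\{m,M\}.$$
For $h'$ the maximum in (5) is zero, and
$$u'_n=(1-a/M)^M\prod_{M<m\le n}(1-a/m)\longrightarrow e^{-a}\varepsilon^a.$$
Therefore
$$\liminf_n\Pi_n(h)\ge\liminf_n\Pi_n(h')\ge a-2e^a\varepsilon^{1-a}.$$
Letting $\varepsilon\downarrow0$ and then $a\uparrow\min\{\alpha,1\}$ proves (7). The case $\alpha=1$ gives tightness and the claim about the support.

### 4.2 Non-degenerate distribution

Let $M=\lfloor n^\beta\rfloor$. By (8), $mh_m\le\lambda mf(m)\le K\alpha$ for $M<m\le n$, and
$$\lambda F(n)\le K\alpha\ln n+\sum_{M<m\le n}\frac{K\alpha}{m}\le2K\alpha\ln n.$$
So $nu_n\ge n^{1-2K\alpha}$, and (5) with $a=0$ gives
$$\Pi_n\le K\alpha+2n^{\beta-1+2K\alpha}.$$
This proves (9) whenever $2K\alpha<1-\beta$. By (7) and (9), the distribution function of any subsequential limit lies strictly between $0$ and $1$ at its small positive continuity points. This completes the proof of Theorem 1. ∎

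### 4.3 Proof of Theorem B

Here $\lambda=\alpha(\ln n)^{-b}=o(\ln n)$. Comparison with an integral gives $F(m)=(\ln m)^{1+b}/(1+b)+O(1)$. Writing $m=n^s$, we have, uniformly for $1\le m\le n$,
$$mu_m=n^{g(s)+o(1)},\qquad g(s)=s-\frac{\alpha s^{1+b}}{1+b}.$$
If $\alpha>1+b$, then $g(1)<0$. So $\mathbb E(V)=nu_n\to0$, and $\Pi_n\to1$.

Now let $0<\alpha<\min\{1,1+b\}$. Then $g(s)<g(1)$ for $0\le s<1$. Indeed, $g$ is strictly increasing on $[0,1]$ if $b\ge0$, and it is convex with $g(0)=0<g(1)$ if $b<0$. Fix $\beta\in(0,1)$, and let $M=\lfloor n^\beta\rfloor$ and $\gamma=\max_{[0,\beta]}g\in[0,g(1))$. Then
$$S_M\le1+n^{\gamma+o(1)}\sum_{m=1}^M\frac1m=o(nu_n).$$
For $M<m\le n$ we have $s\in[\beta,1]$ and $\lambda f(m)=\alpha s^b/m$, so $mh_m=\alpha s^b+o(1)$ uniformly. By (5),
$$\limsup_n|\Pi_n-\alpha|\le\alpha\,|\beta^b-1|.$$
Letting $\beta\uparrow1$ shows that $\Pi_n\to\alpha$. If $b\ge0$, monotonicity in $\alpha$ then gives $\Pi_n\to1$ for all $\alpha\ge1$. These limits are the values of the distribution function of $\min\{Y,1+b\}$. ∎

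## 5 Pre-exponential Phase

Put $q=1+p$, fix $z>0$, and use (1) with $\lambda=z/(nf(n))$, which tends to zero. Apply Proposition 5(a) to $xf(x)$ and to $\int_0^xf$, using Proposition 5(b) for the latter. For each $K$ we obtain, uniformly for $0\le m\le Kn$,
$$\lambda mf(m)=z(m/n)^q+o(1),\qquad\lambda F(m)=\frac zq(m/n)^q+o(1).\tag{10}$$

**The bounds.** This part already gives the statement of [2]. The one-site bound and the use of two long arcs are taken from there.

The origin is vacant with probability $u_n\to e^{-z/q}$. Also, (5) with $a=M=0$ gives $\Pi_n\le\max_{m\le n}\lambda mf(m)\to z$.

For a lower bound, consider three kinds of arcs placed by time $z/f(n)$:

- those with $R\ge n$;
- those with $2n/3\le R<n$ that start in $[0,n/6)$;
- those with $2n/3\le R<n$ that start in $[n/2,2n/3)$.

Their numbers are independent Poisson variables, with means tending to $z$, $cz$ and $cz$, where $c=((2/3)^p-1)/6>0$. An arc of the first kind covers the torus. An arc of the second kind covers the sites in $[n/6,2n/3)$, and one of the third kind covers those in $[2n/3,7n/6)$, so such a pair also covers the torus.

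Hence $(f(n)T_n)_n$ is tight, and every subsequential limit $Z$ satisfies
$$1-e^{-z}+e^{-z}(1-e^{-cz})^2\le\mathbb P(Z\le z)\le\min\{z,\,1-e^{-z/q}\}.$$
This holds at continuity points, and therefore for all $z>0$ by right continuity. It gives the inequalities of Theorem C and the unbounded support. An exponential law would need rate greater than one to satisfy the lower bound, and rate at most one to satisfy $\mathbb P(Z\le z)\le z$.

**Convergence.** Define $u_m$ by (1) for all $m\ge0$, and let $\xi_1,\xi_2,\dots$ be independent variables in $\mathbb N$ with $\mathbb P(\xi_i>m)=u_m$. By (4), $r_j=\sum_{k\ge0}\mathbb P(\xi_1+\dots+\xi_k=j)$ for $j\le n$. So (3) becomes
$$\Pi_n=\sum_{k\ge0}\mathbb E\,\varphi_n(n-\xi_1-\dots-\xi_k),$$
where $\varphi_n(m)=md_m$ for $m\ge1$ and $\varphi_n(m)=0$ otherwise.

By (10), the $\xi_i/n$ converge in distribution to independent variables $W_i$ with $\mathbb P(W_i>x)=e^{-zx^q/q}$. By (10) and $\lambda\to0$, we also have $\varphi_n(m)=\varphi(m/n)+o(1)$ uniformly for $m\le n$. Here $\varphi$ is the bounded continuous function equal to $zx^qe^{-zx^q/q}$ for $x\ge0$ and to zero for $x<0$.

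For large $n$, the $k$-th term is at most $2z(1-u_n)^k$, and $u_n$ has a positive limit. By dominated convergence,
$$\Pi_n\longrightarrow\sum_{k\ge0}\mathbb E\,\varphi(1-W_1-\dots-W_k).$$
The limit depends only on $z$ and $p$. Together with tightness, this proves Theorem C. ∎

## 6 Exponential Phase

In this phase we keep the short argument of [2]. At time $z/f(n)$, the torus is uncovered if the origin is vacant, and it is covered if some arc has length at least $n$. Hence
$$\exp\Big\{-z\frac{F(n)}{nf(n)}\Big\}\le\mathbb P(f(n)T_n>z)\le e^{-z}.$$
For $f\in\mathrm{RV}_0$, Proposition 5(b) gives $F(n)\sim nf(n)$, and Theorem D follows. ∎

## 7 Proof of Theorem B\*

All three assertions follow from one lemma. We use the convention $0^0=1$.

**Lemma 1.** *Let $(\theta_m)_{m\ge1}$ be a fixed positive non-increasing sequence with $m\theta_m\to\alpha\in(0,1)$, and let $h_m=1-e^{-\theta_m}$. Then $nu_n=n^{1-\alpha+o(1)}$ and $\Pi_n\to\alpha$. More generally,*
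$$\mathbb E\big((1-\sigma_n)^V\big)\longrightarrow\alpha$$
*whenever $\sigma_n\in(0,1]$ and $\sigma_nnu_n\to\infty$.*

*Proof.* The first claim holds because $-\ln u_n=\theta_1+\dots+\theta_n\sim\alpha\ln n$.

Mark each site independently with probability $1-\sigma_n$, and replace $\ell_x$ by $\max\{\ell_x,1\}$ at the marked sites. The new profile $h'$ differs from $h$ only at $m=1$, and $u'_n=\sigma_nu_n$. The new configuration covers the torus exactly when all $V$ vacant sites of the old one are marked. So $\Pi_n(h')=\mathbb E((1-\sigma_n)^V)$. For $1\le M\le n/2$, inequality (5) gives
$$\big|\mathbb E\big((1-\sigma_n)^V\big)-\alpha\big|\le\sup_{m>M}|mh_m-\alpha|+\frac{2M}{\sigma_nnu_n}.$$
Let $n\to\infty$ and then $M\to\infty$. The choice $\sigma_n=1$ gives $\Pi_n\to\alpha$. ∎

### 7.1 The Mandelbrot–Shepp model

As in [2], we discard short arcs by compactness and round the others to a grid. Rounding errors do not affect the limit, because Lemma 1 depends only on $\lim m\theta_m$.

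**Proposition 4.** *For every $\alpha>0$, $\mathbb P(\mathcal C_\alpha=\mathbb S^1)=\min\{\alpha,1\}$.*

*Proof.* By monotonicity in $\alpha$, we may assume $\alpha<1$. Let $A_n$ be the event that the arcs with $y\ge1/n$ cover $\mathbb S^1$. The arcs are open and the circle is compact, so $A_n$ increases to $\{\mathcal C_\alpha=\mathbb S^1\}$.

To a Poisson point $(x,y)$ with $y\ge1/n$, assign the site $k=\lfloor nx\rfloor+1$ and the length $L=\lfloor ny\rfloor\ge1$. The points assigned to different sites are independent. At each site, the number of them with $L\ge m$ is Poisson with mean $\alpha/m$. As real intervals,
$$[k,\,k+L-1)\subset(nx,\,nx+ny)\subset(k-1,\,k+L+1).$$

If the discrete arcs that start at $k$ and have length $L-1$ cover $\mathbb T_n$, the first inclusion shows that every cell $[j/n,(j+1)/n)$ is covered, so $A_n$ occurs. If $A_n$ occurs, every point $j/n$ is covered, and the second inclusion shows that the discrete arcs of length $L+1$ cover $\mathbb T_n$. Therefore
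$$\Pi_n(h^-)\le\mathbb P(A_n)\le\Pi_n(h^+),$$
where $h^\pm_m=1-e^{-\theta^\pm_m}$, with
$$\theta^-_m=\frac{\alpha}{m+1},\qquad\theta^+_m=\frac{\alpha}{\max\{m-1,1\}}.$$
Both bounds tend to $\alpha$ by Lemma 1. ∎

### 7.2 Limits in distribution

Let $f(r)=1/r$ and $\alpha\in(0,1)$. By (1), $X_{\alpha n}$ has the profile of Lemma 1 with $\theta_m=\alpha/m$. Hence $\mathbb P(T_n\le\alpha n)\to\alpha$, which shows that $T_n/n$ converges to the uniform law. Proposition 4 gives the identity with the continuous model.

It remains to estimate $V=|\mathbb T_n\setminus X_{\alpha n}|$. Fix $0<\varepsilon<1-\alpha$. Since $\mathbb E(V)=n^{1-\alpha+o(1)}$, Markov's inequality gives $\mathbb P(V\ge n^{1-\alpha+\varepsilon})\to0$.

For the lower bound, apply Lemma 1 with $\sigma_n=n^{-(1-\alpha-\varepsilon)}$:
$$(1-\sigma_n)^{1/\sigma_n}\,\mathbb P\big(1\le V\le n^{1-\alpha-\varepsilon}\big)\le\mathbb E\big((1-\sigma_n)^V\big)-\mathbb P(V=0)\longrightarrow\alpha-\alpha=0.$$
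The first factor tends to $1/e$, so the probability on the left tends to zero. It follows that
$$\Big(\frac{\ln V}{\ln n}-(1-\alpha)\Big)\mathbf 1\{V>0\}\longrightarrow0\quad\text{in probability}.$$
Finally, $\mathbb P(V>0)\to1-\alpha=\mathbb P(\mathcal C_\alpha\ne\mathbb S^1)$. This proves Theorem B\*. ∎

## 8 Open questions

1. For $-1<b<0$, the limit in Theorem B has an atom at $1+b$. What are the fluctuations of $f(n)T_n$ near that value?
2. Which laws occur as subsequential limits of $f(n)T_n$ when $f$ ranges over all tails in $\mathrm{RV}_{-1}$?
3. The nesting property (6) is one-dimensional. Is there a substitute for Proposition 2 for the higher-dimensional problem raised in [2]?

## 9 Appendix

### 9.1 Useful propositions

The following facts are Theorem 1.5.2 and Proposition 1.5.8 of [1]. They are used only for Theorems 1, C and D.

**Proposition 5.** *Let $g\in\mathrm{RV}_\rho$ be bounded on bounded subsets of $(0,\infty)$, and let $x\to\infty$.*

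*(a) The convergence $g(xt)/g(x)\to t^\rho$ is uniform for $t$ in compact subsets of $(0,\infty)$. If $\rho>0$, it is uniform on every interval $(0,K]$.*

*(b) (Karamata) If $\rho>-1$, then $\int_0^xg(t)\,dt\sim xg(x)/(1+\rho)$.*

We apply these with $f(x)=\mathbb P(R\ge x)$ for real $x>0$, so that $\int_0^mf=F(m)$.

### 9.2 The discrete time case

Let $c_n=n$ in Theorem A, and let $c_n=1/f(n)$ in the other theorems. In each case $c_n\to\infty$, and the results above give $\mathbb P(T_n>c_n^{3/2})\to0$. For $\varepsilon>0$, Doob's inequality gives
$$\mathbb P\Big(\sup_{t\le c_n^{3/2}}|N(t)-t|>\varepsilon c_n\Big)\le\varepsilon^{-2}c_n^{-1/2}\longrightarrow0.$$
Since $\tau_n=N(T_n)$, the ratio $(\tau_n-T_n)/c_n$ tends to zero in probability. Every limit law and tightness statement for $T_n$ therefore holds for $\tau_n$. ∎
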